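\documentclass{article}
\usepackage{enumerate}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\title{\bf Braids acting trivially on weight spaces of tensor products of
quantum $sl(2)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{exs}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\SL}{\mathfrak{sl}}
\newcommand{\vac}{v_{\bf 0}}
\newcommand{\val}{\operatorname{val}}
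\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bal}{{\boldsymbol\alpha}}
\newcommand{\bbe}{{\boldsymbol\beta}}
\newcommand{\map}[1]{\langle #1\rangle}

\begin{document}
\maketitle
\begin{abstract}
We study the $R$-matrix action of the braid group on tensor products of finite
dimensional $U_q(\SL_2)$-modules for generic $q$. We show that for every colour
$N$ and every depth $k$ the weight space of weight $nN-2k$ in $V_N^{\otimes n}$
is not a faithful representation once $n\geq c(N)k$. This extends Moody's
theorem on the Burau representation to all colours and all depths. In
particular, the Lawrence-Krammer-Bigelow representation loses its faithfulness
when it is specialised to a highest weight $N\geq2$. The braid group acts
faithfully on the categorifications of the same weight spaces, so these are
strictly finer than their Grothendieck groups.
\end{abstract}

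\tableofcontents

\section*{Introduction}
In \cite{FKS}, Frenkel, Khovanov and Stroppel continued the program of
\cite{BFK} by categorifying the tensor products
\begin{equation}\label{tensor}
V_{\bf d}=V_{d_1}\otimes V_{d_2}\otimes\cdots\otimes V_{d_n}
\end{equation}
of irreducible $U_q(\SL_2)$-modules, where $\dim V_d=d+1$. One motivation was
topological. Braids act on the modules \eqref{tensor} through the $R$-matrix,
this action underlies the coloured Jones polynomials, and a categorification
ought to see more. It is therefore natural to ask how much of the braid group
$B_n$ is already seen by the weight spaces of $V_{\bf d}$. We say that the
weight $\sum d_i-2k$ has {\it depth} $k$.

In depth one the answer is classical. There $V_N^{\otimes n}$ gives the Burau
representation. It is not faithful for large $n$ by Moody's theorem
(\cite{Mo}), and in fact for all $n\geq5$ (\cite{LP}, \cite{Bi1}; see
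\cite{BBB} for $n=4$). Its categorification is faithful (\cite{KS},
\cite{ST}). In depth two the picture changes. If $V_N$ is replaced by a Verma
module of generic highest weight $\la$, then by \cite{JK} the highest weight
vectors of depth two form Lawrence's representation (\cite{La}) with parameters
\begin{equation}\label{LKB}
{\tt q}=q^{2\la},\qquad {\tt t}=-q^{-2},
\end{equation}
and this is faithful by the theorems of Bigelow and Krammer (\cite{Bi2},
\cite{Kr}). At $\la=1$ one meets the Temperley-Lieb representation of shape
$(n-2,2)$, for which kernel elements are discussed in \cite{JK}. For $N\geq2$,
however, $V_N$ agrees with the Verma module up to depth two. One might
therefore hope that $V_N^{\otimes n}$ is faithful in depth two, or at least in
some fixed depth. We are not aware of an earlier answer for any $N\geq 2$ and
$k\geq2$ when $n$ is large.\\

Our main result (Theorem~\ref{main}) is that this never happens:
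\begin{quote}
{\it For every $N$ there is a constant $c$ such that, whenever $k\geq1$ and
$n\geq ck$, some non-abelian free group of pure braids on $n$ strands acts
trivially on all weight spaces of depth at most $k$, in all modules
$V_{\bf d}$ with $1\leq d_i\leq N$.}
\end{quote}
So a positive proportion of the weight spaces of $V_N^{\otimes n}$ is not
faithful, whatever the colour. Without the linear bound, we prove the statement
for tensor powers of the simple module of any positive rational highest weight
$\la$ (Theorem~\ref{kernel}). For irrational $\la$ the parameters \eqref{LKB}
are algebraically independent. Hence, for real $\la>0$, depth two is faithful
for all $n$ if and only if $\la$ is irrational.

As in \cite{Mo} and \cite{LP}, the kernel comes from two non-commuting braids
whose interaction is governed by a single matrix coefficient, which we have to
make vanish. For the Burau representation this is done by drawing suitable
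curves. We proceed indirectly, by induction on $k$. After the preliminaries of
Section~\ref{prelim}, we introduce in Section~\ref{networks} the group $\cA$ of
rational functions generated by certain corner entries of braid matrices in
depth $k$. The calculus is in the spirit of the bowling ball description of the
Burau representation in \cite{Jo}. In Section~\ref{sums} we show that there is
no point of the Riemann sphere at which all elements of $\cA$ are positive. A
theorem from real algebra then gives a vanishing sum of elements of $\cA$. In
Section~\ref{mainresult} we turn this sum into a braid.\\

Section~\ref{categorification} returns to the categorification. A short
reduction to \cite{ST} shows that $B_n$ acts faithfully on the categorification
of each non-extremal weight space of $V_N^{\otimes n}$. Our braids are therefore
visible in the category and invisible in its graded Grothendieck group. We do
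not decide whether the whole of $V_N^{\otimes n}$ is faithful, and we obtain no
explicit value for $c$. These problems are discussed at the end.

\section{Quantum $\SL_2$ and the action of the braid group}\label{prelim}
\subsection{Definitions and preliminaries}
Let $\la$ be a positive rational number and $b$ a positive integer with
$b\la\in\mZ$. We work over $\Bbbk=\mQ(z)$, where $q=z^b$. Put
\[
\{x\}=q^x-q^{-x},\qquad [x]=\{x\}/\{1\},\qquad
\{x\}_i=\{x\}\{x-1\}\cdots\{x-i+1\},
\]
and let $[a,i]$ be the quantum binomial coefficient. We follow the conventions
of \cite{JK}, so the comultiplication is given by
$E\mapsto E\otimes K+1\otimes E$ and $F\mapsto F\otimes1+K^{-1}\otimes F$.

Let $\mu$ be a positive multiple of $\la$. The simple module $L(\mu)$ of highest
weight $\mu$ has a basis consisting of the vectors $v_i$ with $i\geq0$ and
$\{\mu\}_i\neq0$, where
\[
Kv_i=q^{\mu-2i}v_i,\qquad Ev_i=v_{i-1},\qquad Fv_i=[i+1][\mu-i]v_{i+1}.
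\]
For an integer $N$ we have $L(N)=V_N$. For a sequence $\bmu$ let $L(\bmu)$ be
the tensor product of the $L(\mu_j)$. The basis vector
$v_{i_1}\otimes\cdots\otimes v_{i_n}$ has {\it depth} $i_1+\cdots+i_n$, and
$L(\bmu)_k$ is the span of those of depth $k$. We write $\vac$ for the basis
vector of depth zero in any tensor product.

If $u=\sum v_i\otimes u_i$ satisfies $Eu=0$, then $Ku_{i+1}=-Eu_i$. Hence
\begin{equation}\label{singular}
Eu=0\ \text{ and }\ u_0=0\quad\text{imply}\quad u=0.
\end{equation}

\subsection{The braiding}
We normalise the braiding $R:L(\mu)\otimes L(\nu)\to L(\nu)\otimes L(\mu)$ so
that it fixes $\vac$. With $w(i,j)=2ij-\nu i-\mu j$, the universal $R$-matrix
gives (compare \cite[Section 2]{JK})
\begin{align}
R(v_i\otimes v_j)&=\sum_{m=0}^i q^{\binom m2+w(i-m,j+m)}\,[j+m,m]\,
\{\nu-j\}_m\; v_{j+m}\otimes v_{i-m},\label{R}\\
R^{-1}(v_j\otimes v_i)&=\sum_{m=0}^i(-1)^m q^{-\binom m2-w(i,j)}\,[j+m,m]\,
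\{\nu-j\}_m\; v_{i-m}\otimes v_{j+m}.\label{Rinv}
\end{align}
In this way coloured braids act by module homomorphisms whose matrix entries are
Laurent polynomials in $z$.

We draw the strand coloured $\mu$ as the upper strand in both formulas. It moves
to the right at a positive crossing $R$ and to the left at a negative crossing
$R^{-1}$. A strand in the state $v_i$ has {\it index} $i$, and it is
{\it empty} if $i=0$. At each crossing an amount $m\geq0$ is transferred from
the upper to the lower strand. This gives the following rule.
\begin{quote}
$(\ast)$ If the upper strand enters a crossing empty, or the lower strand leaves
it empty, then nothing is transferred. If that strand has colour $\kappa$ and
the other has index $i$, then the crossing $R^{\pm1}$ contributes the factor
$q^{\mp\kappa i}$.
\end{quote}

To {\it cable} a coloured braid means to replace each strand of colour $\mu$ by
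$\mu/\la$ parallel strands of colour $\la$. If $\mu=\la$ or $\mu\geq k$, then
$L(\mu)$ agrees up to depth $k$ with the submodule of $L(\la)^{\otimes\mu/\la}$
generated by $\vac$. By naturality of the braiding, a braid with such colours
acts in depth at most $k$ as the restriction of its cable.

\subsection{The groups $\Gamma_k(\la,n)$}
Let $P_n\subset B_n$ be the pure braid group. We write $X\otimes X'$ for two
braids placed side by side.

\begin{definition}{\rm
$\Gamma_k(\la,n)$ is the group of pure braids which act trivially on
$L(\la)^{\otimes n}$ in all depths at most $k$.}
\end{definition}

This is a normal subgroup of $B_n$. We have $\Gamma_0(\la,n)=P_n$ and
$\Gamma_k(\la,n)\otimes1\subset\Gamma_k(\la,n+1)$. We need two facts about pure
braids.
\begin{enumerate}[(P1)]
\item The pure braids which become trivial when the $p$-th strand is deleted form
a free group, with one standard generator for each other strand. We call it the
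{\it free group of the $p$-th strand}, and denote it by $\mF_n$ if $p=n$. The
conjugation action of $B_{n-1}\otimes1$ on $\mF_n$ is Artin's action, which is
faithful (see \cite{Bir}).
\item Two pure braids either commute or generate a free group of rank two
(\cite{LM}).
\end{enumerate}
A pure braid is {\it Brunnian} if it becomes trivial when any one strand is
deleted. In a non-abelian free group, a finite intersection of non-trivial normal
subgroups is again non-abelian free. The next lemma is a standard consequence
(compare \cite{Lo}).

\begin{lemma}\label{Brunnian}
Let $n\geq3$, and let $G$ be a normal subgroup of $P_n$ containing $X\otimes1$
for some $1\neq X\in P_{n-1}$. Then the Brunnian braids in $G$ form a
non-trivial normal subgroup of $\mF_n$.
\end{lemma}
\begin{proof}
By (P1), some commutator of $X\otimes 1$ with an element of $\mF_n$ is
non-trivial. So $G\cap\mF_n\neq1$. Now intersect with the normal closures of the
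$n-1$ standard generators of $\mF_n$.
\end{proof}

\begin{lemma}\label{metabelian}
Let $X,X'\in P_n$ be non-commuting braids such that $(X'-1)(X-1)=0$ on
$L(\la)^{\otimes n}$ in all depths at most $k$. Then $\Gamma_k(\la,n)\neq1$.
\end{lemma}
\begin{proof}
In each of these depths, the image $U$ of $X-1$ is stable under $X$ and fixed
pointwise by $X'$, and $X$ acts trivially on the quotient by $U$. So the
commutator subgroup of $\langle X,X'\rangle$ acts trivially on $U$ and on the
quotient. The second derived subgroup therefore acts trivially. It is
non-trivial by (P2).
\end{proof}

\begin{lemma}\label{multiples}
Let $k\geq 1$ and let $\mu\geq k$ be a multiple of $\la$. If
$\Gamma_{k-1}(\la,m)\neq1$ and $\Gamma_k(\mu,m')\neq1$ for some $m$ and $m'$,
then $\Gamma_k(\la,n)\neq1$ for some $n$.
\end{lemma}
\begin{proof}
After increasing $m$, Lemma~\ref{Brunnian} gives
$1\neq X\in\Gamma_{k-1}(\la,m)\cap\mF_m$. Place a braid
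$1\neq Z\in\Gamma_k(\mu,m')$ to the right of $X$. The free group of the $m$-th
strand in $P_{m+m'}$ is a free product $\mF'*\mF''$, where the factors
correspond to the strands on its left and on its right. We have $X\in\mF'$. The
braid $Z$ centralises $\mF'$ and acts non-trivially on $\mF''$. Choose
$h\in\mF''$ with $ZhZ^{-1}\neq h$. Then $Z$ does not commute with $hXh^{-1}$,
and the same is true for their cables.

In depth at most $k$, the image of $X-1$ on the cabled strands lies in
$L(\la)^{\otimes m}_k\otimes\vac$. So the image of $hXh^{-1}-1$ lies in
$(L(\la)^{\otimes m}\otimes L(\mu)^{\otimes m'})_k$, on which $Z$ acts
trivially. Now apply Lemma~\ref{metabelian}.
\end{proof}

\section{Networks and their amplitudes}\label{networks}
In this section we compute the linear maps obtained from braids by requiring
some strands to begin or end empty. Fix $k\geq1$. From now on a {\it large
colour} is a multiple $\mu\geq k$ of $\la$, and a {\it colour} is either $\la$
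or a large colour. All maps are considered in depth at most $k$.

\subsection{Networks and channels}
\begin{definition}{\rm
A {\it network} from $\bmu$ to $\bnu$ is a coloured braid $g$ whose colour
sequence is $(\bmu,\bal)$ at the beginning and $(\bbe,\bnu)$ at the end. The
positions in $\bal$ are {\it fresh}, and those in $\bbe$ are {\it discarded}.
Let $W(g)$ be the sum of the colours in $\bal$. We define
$\map g:L(\bmu)\to L(\bnu)$ by the condition that, for $u$ of depth $l$, the
component of $g(u\otimes\vac)$ in $\vac\otimes L(\bnu)$ is
\[
q^{W(g)l}\;\vac\otimes\map g u.
\]
A {\it channel} of large colour $\mu$ is a network from $(\mu)$ to $(\mu)$. Its
{\it amplitudes} $a_i(g)$ are defined by $\map gv_i=a_i(g)v_i$.}
\end{definition}

Note that $a_0(g)=1$. Networks are composed by
$g'\circ g=(1\otimes g')(g\otimes1)$. Thus the fresh strands of $g'$ are added
on the right, and the strands discarded by $g$ are not touched again. It follows
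that $\map{g'\circ g}=\map{g'}\map g$.

\begin{exs}\label{basic}{\rm
\begin{enumerate}[(a)]
\item The full twists $h^\pm=R^{\pm2}$ on two strands are networks from $(\mu)$
to $(\nu)$. Only one term contributes to $\map{h^\pm}v_i$, the one in which all
of $i$ is transferred when the first strand passes over the second. Its
coefficient is $\{\nu\}_i$ times a signed monomial. For $\mu=\nu$ we find
\[
a_i(h^+)=q^{\binom i2-3\mu i}\{\mu\}_i,\qquad
a_i(h^-)=(-1)^iq^{-\binom i2+\mu i}\{\mu\}_i .
\]
In particular,
\begin{equation}\label{hops}
a_1(h^-)=-q^{4\mu}a_1(h^+),\qquad
a_i(h^-\circ h^+)=(-1)^iq^{-2\mu i}\{\mu\}_i^2 .
\end{equation}
\item Let one fresh strand of colour $\la$ move to the left across $\bmu$, under
the first $p$ strands and over the others, and then discard it. By $(\ast)$,
this network $\Phi_p$ multiplies $v_{i_1}\otimes\cdots\otimes v_{i_n}$ by
$q^{-2\la(i_1+\cdots+i_p)}$.
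\end{enumerate}}
\end{exs}

\begin{definition}{\rm
$\cA\subset\Bbbk^\times$ is the group generated by the non-zero amplitudes
$a_k(g)$ of all channels.}
\end{definition}

By Example~\ref{basic}(b), $\cA$ contains
\[
Q=q^{2\la k}.
\]

\begin{lemma}\label{quotient}
Let $\mu$ be a large colour. Every element of $\cA$ is a quotient
$a_k(g')/a_k(g)$ for two channels $g,g'$ of colour $\mu$.
\end{lemma}
\begin{proof}
The non-zero quotients of this form are a group. If $f$ is a channel of colour
$\nu$, then $a_k(f)=a_k(h^+\circ f\circ h^+)/a_k(h^+\circ h^+)$, where the
twists lead from $\mu$ to $\nu$ and back.
\end{proof}

\subsection{Channels obtained from $\Gamma_{k-1}$}
\begin{lemma}\label{span}
Let $\mu$ be a large colour and $\bnu$ a sequence of colours. Every linear map
$L(\mu)_k\to L(\bnu)_k$ or $L(\bnu)_k\to L(\mu)_k$ is a linear combination of
maps $\map g$.
\end{lemma}
\begin{proof}
The diagonal operators $\map{\Phi_p}$ separate the basis vectors of $L(\bnu)_k$.
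So the algebra they generate contains the projection onto each basis vector. It
suffices to find one network in each direction all of whose matrix entries in
depth $k$ are non-zero.

In the first direction, let the strand $\mu$ pass to the right over the fresh
strands $\bnu$, return under them, and be discarded. By $(\ast)$ nothing is
transferred on the way back. So the coefficient of
$v_{i_1}\otimes\cdots\otimes v_{i_n}$ is a monomial times
$\prod_j\{\nu_j\}_{i_j}$, which is non-zero.

In the second direction, let a fresh strand $\mu$ pass to the left under the
strands $\bnu$ and return over them, and discard $\bnu$. Again nothing is
transferred on the way back. Each entry is the product of a monomial, a quantum
multinomial coefficient and $\{\mu\}_k\neq0$.
\end{proof}

Fix a colour $\nu$ and a number $m$. Let $\cY$ be the space of endomorphisms $Y$
of $L(\nu)^{\otimes m}_k$ with $EY=0$. Since braids commute with $E$, we have
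$X-1\in\cY$ for all $X\in\Gamma_{k-1}(\nu,m)$.

\begin{prop}\label{filter}
Let $\mu$ be a large colour. There is an injective linear map
$\varphi=(\varphi_1,\ldots,\varphi_t):\cY\to\Bbbk^t$ such that for each $s$ and
each $X\in\Gamma_{k-1}(\nu,m)$ some channel $g$ of colour $\mu$ satisfies
\[
a_1(g)=\cdots=a_{k-1}(g)=0,\qquad a_k(g)=\varphi_s(X-1).
\]
\end{prop}
\begin{proof}
Let $f$ be a network from $(\mu)$ to $(\nu,\ldots,\nu)$ with fresh colours
$\bal$. For $Y\in\cY$, the vector $f^{-1}(\vac\otimes Y\map fv_k)$ is killed by
$E$. Let $v_0\otimes\psi_f(Y)$ be its component in $v_0\otimes L(\bal)$. Then
$\psi_f$ is linear, and by \eqref{singular} we have $\psi_f(Y)\neq0$ whenever
$Y\map fv_k\neq0$.

We regard the pure braid $f^{-1}(1\otimes X)f$ as a network from $(\mu)$ to
$\bal$, in which the first strand is discarded. For $0<i<k$ this braid fixes
$v_i\otimes\vac$, so the network sends $v_i$ to zero. It sends $v_k$ to
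$\psi_f(X-1)$, because $X-1$ vanishes in smaller depths. Composing with a network
$f'$ from $\bal$ to $(\mu)$ gives a channel of the required form for the linear
form $Y\mapsto\map{f'}\psi_f(Y)$. By Lemma~\ref{span} these linear forms have no
common kernel, and finitely many of them suffice.
\end{proof}

\subsection{Networks on two strands}\label{twostrands}
Let $\mu$ be a large colour. We now consider networks from $(\mu,\mu)$ to itself.

\begin{lemma}\label{leftright}
Let $g$ be a channel of colour $\mu$ and $W=W(g)$. There are networks $g_L$ and
$g_R$ such that
\[
\map{g_L}(v_i\otimes v_j)=a_i(g)\,v_i\otimes v_j,\qquad
\map{g_R}(v_i\otimes v_j)=q^{-2Wi}a_j(g)\,v_i\otimes v_j.
\]
\end{lemma}
\begin{proof}
For $g_L$, move the right strand to the right under the fresh strands of $g$, and
then apply $g$ to the left strand. By $(\ast)$ the move contributes $q^{Wj}$. For
$g_R$, apply $g$ to the right strand, and then move the left strand over the
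discarded strands. Their colours also add up to $W$, so this move contributes
$q^{-Wi}$. Dividing by $q^{W(i+j)}$ gives the formulas.
\end{proof}

In depth $k$ we write
\[
e_j=v_{k-j}\otimes v_j,\qquad e_j'=v_j\otimes v_{k-j}\qquad(0\leq j\leq k).
\]
By \eqref{R} and \eqref{Rinv} we have
\begin{equation}\label{triangular}
Re_j=\sum_{l\geq j}r^+_{lj}e'_l,\qquad R^{-1}e'_j=\sum_{l\geq j}r^-_{lj}e_l,
\qquad r^\pm_{00}=r^\pm_{kk}=q^{\mp\mu k}.
\end{equation}
All $r^\pm_{lj}$ with $l\geq j$ are non-zero, and their zeros in $\mC^\times$ are
roots of unity. The network $\Phi=\Phi_1$ acts by
\begin{equation}\label{flux}
e_j\mapsto q^{-2\la(k-j)}e_j,\qquad e'_j\mapsto q^{-2\la j}e_j'.
\end{equation}

A network on two strands can be completed to a channel. Adding a fresh strand
sends $v_k$ to $e_0$, and a further $R^{-1}$ sends this to $e_0'$. Discarding the
left strand extracts the coefficient of $e_k$. Applying $R$ before discarding
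extracts the coefficient of $e'_k$. These four statements hold up to fixed
monomials, by $(\ast)$.

\section{A vanishing sum of amplitudes}\label{sums}
Our aim in this section is to find $x_1,\ldots,x_r\in\cA$ with
$x_1+\cdots+x_r=0$.

\subsection{A criterion from real algebra}
We use the Representation Theorem of Krivine, Kadison and Dubois (see
\cite[Section 5.4]{Ma}) in the following form. Let $A$ be a commutative
$\mQ$-algebra. Let $T\subset A$ contain $\mQ_{\geq0}$ and be closed under sums
and products. Assume that $-1\notin T$, and that for each $x\in A$ we have
$m+x\in T$ for some integer $m$. Then there is a ring homomorphism
$\phi:A\to\mR$ with $\phi(T)\subset[0,\infty)$.

The following consequence is closely related to the criterion of \cite{ET} for an
ideal to contain a polynomial with positive coefficients.

\begin{lemma}\label{real}
Let $G$ be a subgroup of $\Bbbk^\times$. Assume that for every
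$z_0\in\mC\cup\{\infty\}$ some $x\in G$ is regular at $z_0$ and satisfies
$x(z_0)\notin[0,\infty)$. Then some non-empty finite sum of elements of $G$ is
zero.
\end{lemma}
\begin{proof}
Suppose not, and let $S$ be the set of quotients of such sums. It contains
$\mQ_{>0}$, does not contain $0$, and is closed under sums, products and
quotients. Put
\[
A=\{x\in\Bbbk\mid m+x\in S\text{ and }m-x\in S\text{ for some }m\in\mZ_{>0}\}.
\]
This is a $\mQ$-subalgebra, since
$2(mm'\pm xy)=(m+x)(m'\pm y)+(m-x)(m'\mp y)$. The Representation Theorem applies
to $T=(S\cap A)\cup\{0\}$ and gives $\phi:A\to\mR$.

By \cite[Theorem 5.21]{AM}, $\phi$ extends to a homomorphism from a valuation
ring of $\Bbbk$ to $\mC$ whose kernel is the maximal ideal. This ring contains
$z$ or $z^{-1}$. Hence there is a point $z_0$ such that the ring contains every
$x$ which is regular at $z_0$, and $\phi(x)=x(z_0)$. Let $x\in G$ be regular at
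$z_0$. Both $y=1/(1+x)$ and $1-y$ lie in $T$, so $0\leq\phi(y)\leq1$. Now
$\phi(y)(1+x(z_0))=1$ gives $x(z_0)\geq0$. This contradicts the assumption.
\end{proof}

If $z_0$ lies on the unit circle and is not a root of unity, then $Q\in\cA$
satisfies the condition of the lemma. Two kinds of points remain.

\subsection{Points off the unit circle}
\begin{prop}\label{off}
Let $z_0\in\mC\cup\{\infty\}$ with $|z_0|\neq1$. Then some $x\in\cA$ is regular
at $z_0$ and satisfies $x(z_0)\notin[0,\infty)$.
\end{prop}
\begin{proof}
Put $\eta=q$ if $|z_0|>1$ and $\eta=q^{-1}$ if $|z_0|<1$. Then $|\eta^{-1}|<1$ at
$z_0$. For a large colour $\mu$ and $0\leq j\leq k$ let
\[
\omega_j=\eta^{-(j-1)^2}\prod_{i=0}^{j-1}\big(1-\eta^{2i-2\mu}\big)^2 .
\]
The value of the product at $z_0$ tends to $1$ as $\mu\to\infty$. We can
therefore fix $\mu$ such that
\begin{equation}\label{dominant}
|\omega_j/\omega_1|<1\quad\text{at }z_0\text{ for all }j\neq1.
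\end{equation}

Let $g$ be a channel of colour $\mu$, and let $s,t\geq0$. If $|z_0|<1$, consider
the matrix entry from $e_0$ to $e_k'$ of the network
\[
R\circ\Phi^t\circ R^{-1}\circ\Phi^s\circ g_L\circ R .
\]
If $|z_0|>1$, consider the entry from $e_0'$ to $e_k$ of
\[
R^{-1}\circ\Phi^t\circ R\circ\Phi^s\circ g_R\circ R^{-1}.
\]
In both cases we complete the network to a channel as in
Section~\ref{twostrands}. By \eqref{triangular} and \eqref{flux}, its amplitude
$a_k$ is a power of $Q$ times
\[
S(g,u,t)=\sum_{0\leq j\leq l\leq k}\kappa_{jl}\;a_j(g)\;q^{2\la uj}\;
\eta^{-2\la t(l-j)} .
\]
Here $u=t-s$ in the first case and $u=W(g)/\la+s-t$ in the second. Each
$\kappa_{jl}$ is a fixed monomial times a product of three of the coefficients in
\eqref{triangular}. Given $g$ and any $u\in\mZ$, we can solve for $s\geq0$ as
soon as $t$ is large. So $S(g,u,t)\in\cA\cup\{0\}$ for all large $t$.

Let $p\in2\la\mZ$ be a positive even integer. By \eqref{hops},
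\[
a_j\big((h^-\circ h^+)^p\big)=q^{-2\mu pj}\{\mu\}_j^{2p}
=\eta^p\,\big(q^{-2\mu p}\eta^{2\mu p-p}\big)^j\,\omega_j^p .
\]
The expression in brackets equals $q^{-2\la u}$ for an integer $u$. Put
$g^\pm=h^\pm\circ(h^-\circ h^+)^p$, and
\[
S^+=S(g^+,u,t),\qquad S^-=S(g^-,u-2\mu/\la,t).
\]
With $b_j^+=a_j(h^+)$ and $b_j^-=q^{-4\mu j}a_j(h^-)$ we obtain
\[
\frac{S^\pm}{\eta^p\kappa_{11}b_1^+\omega_1^p}=\sum_{0\leq j\leq l\leq k}
\frac{\kappa_{jl}b_j^\pm}{\kappa_{11}b_1^+}
\Big(\frac{\omega_j}{\omega_1}\Big)^p\eta^{-2\la t(l-j)} .
\]
The term $j=l=1$ equals $\pm1$, by \eqref{hops}.

Consider any other term. Its first factor does not depend on $p$ or $t$. If
$z_0\in\mC^\times$, this factor is regular at $z_0$, since its poles in
$\mC^\times$ are roots of unity. By \eqref{dominant}, the value of the term at
$z_0$ then tends to zero as $p,t\to\infty$. If $z_0\in\{0,\infty\}$, then
$\eta^{-1}$ and all $\omega_j/\omega_1$ with $j\neq1$ vanish at $z_0$. So the
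term vanishes there for large $p$ and $t$.

We choose first $p$ and then $t$ large. Then $S^+$ and $S^-$ are non-zero, and
$S^-/S^+\in\cA$ takes a value close to $-1$ at $z_0$.
\end{proof}

\begin{remark}{\rm
This is where it matters that the highest weight is positive. The degree of
$\{\mu\}_j$ is a concave function of $j$, and so an intermediate index can be
made to dominate. For negative $\mu$ this degree is convex.}
\end{remark}

\subsection{Roots of unity}
Here we need the hypothesis under which the induction step will be carried out:
\begin{quote}
(H) For every colour $\nu$ we have $\Gamma_{k-1}(\nu,m)\neq1$ for some $m$, and
$\Gamma_k(\nu,m)=1$ for all $m$.
\end{quote}

\begin{prop}\label{roots}
Assume {\rm (H)}, and let $z_0$ be a root of unity. Then some $x\in\cA$ is
regular at $z_0$ and satisfies $x(z_0)=-1$.
\end{prop}
\begin{proof}
Let $\val$ denote the order of vanishing at $z_0$. For a matrix or a vector we
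take the minimum over its entries. Choose a large colour $\nu$ with $q^\nu=1$ at
$z_0$. By Lemma~\ref{Brunnian} there is an $m>k$ such that the Brunnian braids in
$\Gamma_{k-1}(\nu,m)$ form a non-abelian free group $G$.

We claim that $G$ acts trivially on $L(\nu)_k^{\otimes m}$ at $z=z_0$. There
$\{\nu\}=0$, so by \eqref{R} and \eqref{Rinv} nothing is transferred to an empty
strand. Hence an empty strand stays empty. Each of its crossings contributes $1$
by $(\ast)$, so it may be deleted. Every basis vector has an empty strand,
because $m>k$. It is therefore fixed by a Brunnian braid, as claimed.

It follows that an element $X$ of the $i$-th term of the lower central series of
$G$ satisfies $\val(X-1)\geq i$ in depth $k$. If $X\neq1$, then $Y=X-1$ is
non-zero in depth $k$, by (H). So $e=\val Y$ can be made finite and arbitrarily
large.

Let $\varphi$ be as in Proposition~\ref{filter}. Since it is linear and injective,
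there is a constant $C$ such that $|\val\varphi(Z)-\val Z|\leq C$ for all
non-zero $Z\in\cY$. Take $X$ with $e>2C$, and then $s$ with
$\val\varphi_s(Y)\leq e+C$. We have
\[
X^{-1}-1=-Y+Y^2X^{-1},\qquad \val\varphi_s(Y^2X^{-1})\geq2e-C>e+C.
\]
Hence $x=\varphi_s(X^{-1}-1)/\varphi_s(X-1)$ has the value $-1$ at $z_0$. It lies
in $\cA$ by Proposition~\ref{filter}.
\end{proof}

We have now verified the condition of Lemma~\ref{real} at every point.

\begin{corollary}\label{zerosum}
Assume {\rm (H)}. Then $x_1+\cdots+x_r=0$ for some $r\geq 2$ and
$x_1,\ldots,x_r\in\cA$.
\end{corollary}

\section{The kernel of the braid group action}\label{mainresult}
\subsection{A channel with vanishing amplitude}
We now convert the sum of Corollary~\ref{zerosum} into a single amplitude. The
difficulty is that only positive powers of $\Phi$ are available. We get around it
by producing the sum twice, once at positive and once at negative crossings.

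\begin{prop}\label{insulator}
Assume {\rm (H)}, and let $\mu$ be a large colour. There is a channel $g$ of
colour $\mu$ with a strand $\varepsilon$, running from a fresh to a discarded
position, such that
\[
a_k(g)=0\qquad\text{and}\qquad a_k(\bar g)\neq0,
\]
where $\bar g$ is obtained from $g$ by deleting $\varepsilon$.
\end{prop}
\begin{proof}
By (H) and Proposition~\ref{filter} there is a channel $f$ of colour $\mu$ with
$a_j(f)=0$ for $0<j<k$ and $a_k(f)\neq0$. Let $x\in\cA$, and write
$x=a_k(g'')/a_k(g')$ as in Lemma~\ref{quotient}. For $s\geq1$ consider the
network
\[
\Phi^s\circ(f\circ g')_L\circ(f\circ g'')_R .
\]
In depth $k$ it kills all $v_i\otimes v_j$ with $i,j>0$. It multiplies
$v_0\otimes v_k$ and $v_k\otimes v_0$ by non-zero scalars. The first scalar
divided by the second is $xQ^t$, where $t=s+W(f\circ g'')/\la$. We call this
network $D(x,t)$. For a given $x$ it exists for all large $t$.

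Take $x_1,\ldots,x_r$ from Corollary~\ref{zerosum} and fix a large $t$. Put
$H=R^{-1}\circ D(1,t)\circ R$. Let $g$ be the channel which extracts the entry
from $e_0$ to $e_k$ of
\[
H\circ D(x_{r-1}/x_r,t)\circ H\circ\cdots\circ H\circ D(x_1/x_2,t)\circ H .
\]
There are $2r$ displayed crossings, and a network $D$ stands between any two
consecutive ones. By \eqref{triangular}, the amplitude $a_k(g)$ is therefore a sum
$T_1+\cdots+T_{2r}$. In the term $T_l$, all of $k$ is transferred at the $l$-th
of these crossings and nothing at the others.

Put $\gamma^\pm=r^\pm_{k0}/r^\pm_{00}$, and write
$T_{2i-1}=\gamma^+\rho_{2i-1}$ and $T_{2i}=\gamma^-\rho_{2i}$. Since
$r^\pm_{00}=r^\pm_{kk}$, the elements $\rho_{l+1}$ and $\rho_l$ differ only in
the factor contributed by the $l$-th network $D$. If $l$ is odd, this network
acts on $e_0'=v_0\otimes v_k$ in $T_{l+1}$ and on $e_k'=v_k\otimes v_0$ in $T_l$.
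If $l$ is even, it acts on $e_0=v_k\otimes v_0$ in $T_{l+1}$ and on
$e_k=v_0\otimes v_k$ in $T_l$. Hence
\[
\rho_{2i}/\rho_{2i-1}=Q^t,\qquad \rho_{2i+1}/\rho_{2i}=Q^{-t}x_{i+1}/x_i ,
\]
and we get
\[
a_k(g)=\frac{\rho_1}{x_1}\,(\gamma^++Q^t\gamma^-)\,(x_1+\cdots+x_r)=0 .
\]

Let $\varepsilon$ be the fresh strand of one of the factors $\Phi$ in the first
network $D$. Deleting it removes this factor. By \eqref{flux}, this multiplies
$T_1$ by $Q$ and leaves the other terms unchanged. So
$a_k(\bar g)=(Q-1)T_1\neq0$.
\end{proof}

\subsection{The kernel in fixed depth}
\begin{theorem}\label{kernel}
Let $\la$ be a positive rational number and $k\geq0$. Then
$\Gamma_k(\la,n)\neq1$ for all large $n$.
\end{theorem}
\begin{proof}
We use induction on $k$, for all $\la$ at once. The case $k=0$ is clear. Let
$k\geq1$, and suppose that $\Gamma_k(\la,n)=1$ for all $n$. By the induction
hypothesis and Lemma~\ref{multiples}, (H) holds.

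Choose $1\neq X\in\Gamma_{k-1}(\la,m)$. Then $Y=X-1$ is non-zero on
$U=L(\la)_k^{\otimes m}$ and zero in smaller depths. Let $\mu$, $g$ and
$\varepsilon$ be as in Proposition~\ref{insulator}. By Lemma~\ref{span} there are
networks $f_1$ from $(\la,\ldots,\la)$ to $(\mu)$ and $f_2$ in the opposite
direction such that $\map{f_1}Y\neq0$ and $Y\map{f_2}\neq0$ in depth $k$. Let $G$
be the cable of the network
\[
f_2\circ h^+\circ g\circ f_1 .
\]
Consider the pure braids $X_1=X\otimes1$ and $X_2=G^{-1}(1\otimes X)G$. In depth
at most $k$, the image of $X_1-1$ is $YU\otimes\vac$. For $u\in U$ we have
\begin{equation}\label{product}
(X_2-1)(Yu\otimes\vac)=q^{W(G)k}a_k(h^+)\,a_k(g)\;
G^{-1}\big(\vac\otimes Y\map{f_2}\map{f_1}Yu\big).
\end{equation}
Since $a_k(g)=0$, we get $(X_2-1)(X_1-1)=0$. By Lemma~\ref{metabelian} and our
assumption, the braids $X_1$ and $X_2$ commute.

Now delete $\varepsilon$. We obtain commuting braids $\bar X_1$ and $\bar X_2$,
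which are built in the same way from $\bar g$ and the corresponding cable
$\bar G$. As $L(\mu)_k$ is one-dimensional, $Y\map{f_2}\map{f_1}Y\neq0$. So
\eqref{product} shows that $(\bar X_2-1)(\bar X_1-1)\neq0$ in depth $k$. The two
factors commute, so their images meet non-trivially. Hence there is a non-zero
$u\in U$ with
\[
\bar G(u\otimes\vac)\in\vac\otimes U .
\]
This is a statement about the full vector, before any projection. Discarded
strands are not touched again, and the later braids act invertibly. So after each
of the four networks $f_1$, $\bar g$, $h^+$, $f_2$, all discarded strands must
already be in the state $\vac$. In particular, $R^2$ sends $v_k\otimes v_0$ to a
multiple of $v_0\otimes v_k$. This is impossible, because $R^2$ specialises to
the identity at $z=1$.
\end{proof}

\subsection{Tensor products of finite dimensional representations}
For finite dimensional modules, one element of sufficient depth generates all
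further depths at a linear cost.

\begin{lemma}\label{linear}
For each positive integer $N$ there is an $m_N$ such that $\Gamma_k(N,n)\neq1$
whenever $k\geq1$ and $n\geq m_Nk$.
\end{lemma}
\begin{proof}
By Theorem~\ref{kernel} and Lemma~\ref{Brunnian}, there is an $m_N$ such that
$\Gamma_N(N,m_N)$ contains a non-trivial Brunnian braid $Z$. This settles
$k\leq N$.

Let $1\neq X\in\Gamma_k(N,m)\cap\mF_m$. Place $X$ and $Z$ on $m+m_N-1$ strands so
that the last strand of $X$ is the first strand of $Z$. They lie in complementary
free factors of the free group of the shared strand, so their commutator is
non-trivial. We claim that it lies in $\Gamma_{k+1}(N,m+m_N-1)$.

Consider a basis vector of depth at most $k+1$. The operator $Z-1$ kills it
unless the strands of $Z$ carry depth at least $N+1$. In that case the other
strands carry at most $k-N$. Since the shared strand has index at most $N$, the
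strands of $X$ carry at most $k$, both before and after $Z$ is applied. Hence
$(X-1)(Z-1)=0$. In the same way $(Z-1)(X-1)=0$, and the claim follows.

After a conjugation the commutator lies in $\mF_{m+m_N-1}$, so the step can be
repeated. Starting from $X=Z$ we reach depth $k>N$ on
$m_N+(k-N)(m_N-1)\leq m_Nk$ strands.
\end{proof}

\begin{theorem}[Main Theorem]\label{main}
For every positive integer $N$ there is a constant $c=c(N)$ with the following
property. If $k\geq1$ and $n\geq ck$, then $P_n$ contains a non-abelian free
group of Brunnian braids which acts trivially on all weight spaces of depth at
most $k$ in $V_{\bf d}$, for every ${\bf d}\in\{1,\ldots,N\}^n$.
\end{theorem}
\begin{proof}
Let $m=\max(m_1,\ldots,m_N)$ and $c=Nm+1$. For each ${\bf d}$ let
$G_{\bf d}\subset P_n$ be the kernel of the action in depth at most $k$. Some
value $a$ occurs at least $mk$ times among $d_1,\ldots,d_{n-1}$. Bring these
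strands together by a braid in $B_{n-1}$, apply a non-trivial element of
$\Gamma_k(a,mk)$ to $mk$ of them, and move them back. This gives a non-trivial
element of $G_{\bf d}\cap(P_{n-1}\otimes1)$. By Lemma~\ref{Brunnian}, the
Brunnian braids in $G_{\bf d}$ form a non-trivial normal subgroup of $\mF_n$. The
intersection of these finitely many subgroups is the required group.
\end{proof}

\section{Comparison with the categorification}\label{categorification}
\subsection{The action on the categorified weight spaces}
We use Webster's diagrammatic form of the categorification of $V_N^{\otimes n}$;
see \cite[Section 9]{We} for its relation to category $\mathcal{O}$. Let $T_k$ be
the tensor product algebra over $\mC$ with $n\geq2$ red strands labelled $N$ and
$k$ black strands. The following facts are proved in \cite[Sections 4--6]{We}.
The categories of $T_k$-modules carry a categorical $\SL_2$-action by exact
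functors $\cE$ and $\cF$, and their graded versions categorify $V_N^{\otimes n}$.
The derived tensor products with the bimodules $\mathfrak{B}_i$, in which the
$i$-th and $(i+1)$-st red strands cross, define an action of $B_n$. This action
commutes with $\cE$ and $\cF$, and it induces the $R$-matrix action on the graded
Grothendieck groups.

The next statement is a routine extension of the faithfulness theorem of
\cite{KS} and \cite{ST}. We forget the gradings.

\begin{prop}\label{faithful}
Let $1\leq k\leq nN-1$. If $\beta\in B_n$ satisfies $\beta M\cong M$ in the
derived category for every finite dimensional $T_k$-module $M$, then $\beta=1$.
\end{prop}
\begin{proof}
Let $M$ be a $T_1$-module. It has weight $nN-2\geq k-1$, and $\cE^2M=0$. The
$\SL_2$-relations give
\[
\cE^{k-1}\cF^{k-1}M\cong M^{\oplus a}\oplus(\cF\cE M)^{\oplus a'}
\quad\text{with }a>0.
\]
The braid $\beta$ fixes the left hand side by assumption. It fixes $\cF\cE M$,
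because braids act trivially on modules over $T_0=\mC$. By the Krull-Schmidt
property, $\beta M\cong M$. So we may assume that $k=1$.

Write $A(N)=T_1$. It is the quotient by $e_0$ of an algebra $\tilde A$ with
idempotents $e_0,\ldots,e_n$, which record the position of the black strand. Each
$e_j\tilde Ae_l$ is free of rank one over $\mC[y]$, where $y$ is the dot. Crossing
a red strand and returning equals $y^N$.

Before $e_0$ is factored out, each $e_j\mathfrak{B}_ie_l$ is spanned over
$\mC[y]$ by one diagram. Since the two red labels are equal, smoothing the red
crossing is a bimodule map onto $\tilde A(1-e_i)\tilde A$. It sends these
diagrams to a $\mC[y]$-basis, so it is an isomorphism. Hence $\mathfrak{B}_i$ is
the ideal of $A(N)$ generated by $1-e_i$. Consequently $A(N)$ and its bimodules
$\mathfrak{B}_i$ arise from those for $N=1$ by the free base change
$\mC[y^N]\subset\mC[y]$. Restriction to $A(1)$ therefore intertwines the two
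actions of $B_n$.

The algebra $A(1)$ is the Auslander algebra of $\mC[y]/(y^n)$. For $1\leq i<n$,
its simple module $S_i$ has the self-dual projective resolution
\[
0\to P(i)\to P(i-1)\oplus P(i+1)\to P(i)\to S_i\to0,\qquad P(0)=0.
\]
So $S_1,\ldots,S_{n-1}$ form an $A_{n-1}$-configuration of $2$-spherical objects.
As $A(1)/\mathfrak{B}_i\cong S_i\otimes S_i^*$, the bimodule $\mathfrak{B}_i$
acts as the inverse spherical twist in $S_i$. By \cite[Theorem 2.18]{ST}, a braid
which fixes all objects of such a configuration up to isomorphism is trivial. The
module $A(N)\otimes_{A(1)}S_i$ restricts to $S_i^{\oplus N}$, so $\beta$ fixes
each $S_i$.
\end{proof}

The other usual conventions for the $R$-matrix differ from ours by scalars and by
symmetries of the braid group or of the ground field. These do not affect the
existence of Brunnian braids in the kernel. Theorem~\ref{main} therefore gives

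\begin{corollary}
Let $N,k\geq1$ and $n\geq c(N)k$. Then a non-abelian free subgroup of $B_n$ acts
faithfully on the categorification of the weight space of depth $k$ in
$V_N^{\otimes n}$, and trivially on its graded Grothendieck group.
\end{corollary}

\subsection{Open problems related to faithfulness}
Our construction uses many strands which begin and end empty. It therefore says
nothing about depths close to $nN/2$. In particular, we do not know whether $B_n$
acts faithfully on the whole of $V_N^{\otimes n}$. For $N=1$ this is the question
whether the braid group embeds in the Temperley-Lieb algebra.

The proof also needs many strands of the same colour. We do not know whether $c$
can be chosen independently of $N$ in Theorem~\ref{main}. In depth one this is
related to the faithfulness problem for the Gassner representation.

Finally, we have made no attempt to bound the length of the sum in
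Corollary~\ref{zerosum}. It would be interesting to know the least $n$ with
$\Gamma_2(2,n)\neq1$, and to see an explicit braid in this group.

\begin{thebibliography}{BBB}
\bibitem[AM]{AM} M.~Atiyah, I.~Macdonald, {\it Introduction to commutative
algebra}, Addison-Wesley, 1969.
\bibitem[BFK]{BFK} J.~Bernstein, I.~Frenkel, M.~Khovanov, A categorification of
the Temperley-Lieb algebra and Schur quotients of $U(\SL_2)$ via projective and
Zuckerman functors, {\it Selecta Math.} 5 (1999), 199--241.
\bibitem[BBB]{BBB} V.~Bharathram, J.~Birman, T.~Brendle, The Burau representation
of the braid group is faithful for $n=4$, arXiv:2607.05283.
\bibitem[Bi1]{Bi1} S.~Bigelow, The Burau representation is not faithful for
$n=5$, {\it Geom. Topol.} 3 (1999), 397--404.
\bibitem[Bi2]{Bi2} S.~Bigelow, Braid groups are linear, {\it J. Amer. Math. Soc.}
14 (2001), 471--486.
\bibitem[Bir]{Bir} J.~Birman, {\it Braids, links, and mapping class groups},
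Ann. of Math. Studies 82, Princeton, 1974.
\bibitem[ET]{ET} M.~Einsiedler, S.~Tuncel, When does a polynomial ideal contain a
positive polynomial?, {\it J. Pure Appl. Algebra} 164 (2001), 149--152.
\bibitem[FKS]{FKS} I.~Frenkel, M.~Khovanov, C.~Stroppel, A categorification of
finite-dimensional irreducible representations of quantum $\SL_2$ and their
tensor products, {\it Selecta Math.} 12 (2006), 379--431.
\bibitem[JK]{JK} C.~Jackson, T.~Kerler, The Lawrence-Krammer-Bigelow
representations of the braid groups via $U_q(\SL_2)$, {\it Adv. Math.} 228
(2011), 1689--1717.
\bibitem[Jo]{Jo} V.~Jones, Hecke algebra representations of braid groups and link
polynomials, {\it Ann. of Math.} 126 (1987), 335--388.
\bibitem[KS]{KS} M.~Khovanov, P.~Seidel, Quivers, Floer cohomology, and braid
group actions, {\it J. Amer. Math. Soc.} 15 (2002), 203--271.
\bibitem[Kr]{Kr} D.~Krammer, Braid groups are linear, {\it Ann. of Math.} 155
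(2002), 131--156.
\bibitem[La]{La} R.~Lawrence, Homological representations of the Hecke algebra,
{\it Comm. Math. Phys.} 135 (1990), 141--191.
\bibitem[LM]{LM} C.~Leininger, D.~Margalit, Two-generator subgroups of the pure
braid group, {\it Geom. Dedicata} 147 (2010), 107--113.
\bibitem[Lo]{Lo} D.~Long, A note on the normal subgroups of mapping class groups,
{\it Math. Proc. Cambridge Philos. Soc.} 99 (1986), 79--87.
\bibitem[LP]{LP} D.~Long, M.~Paton, The Burau representation is not faithful for
$n\geq6$, {\it Topology} 32 (1993), 439--447.
\bibitem[Ma]{Ma} M.~Marshall, {\it Positive polynomials and sums of squares},
Math. Surveys Monogr. 146, Amer. Math. Soc., 2008.
\bibitem[Mo]{Mo} J.~Moody, The Burau representation of the braid group $B_n$ is
unfaithful for large $n$, {\it Bull. Amer. Math. Soc.} 25 (1991), 379--384.
\bibitem[ST]{ST} P.~Seidel, R.~Thomas, Braid group actions on derived categories
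of coherent sheaves, {\it Duke Math. J.} 108 (2001), 37--108.
\bibitem[We]{We} B.~Webster, Knot invariants and higher representation theory,
{\it Mem. Amer. Math. Soc.} 250 (2017), no.~1191.
\end{thebibliography}

\end{document}
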